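\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gm}{\mathbf{G}_m}
\newcommand{\gc}{\mathbf{G}_2}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\BPbar}{\overline{BP}{}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\numberwithin{equation}{section}

\title{The Chow ring of $Spin(7)$ from two quadrics\\ and one Steenrod operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

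\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Guillot's theorem on $CH^*B\Spin_7$. The generators and relations come from a projective quadric, and the torsion that cohomology does not see is detected by the first Steenrod operation on Chow groups. The proof works over $\Z$ and shows that the two constants left undetermined by Guillot are zero.
\end{abstract}

\section{Introduction.}

The Chow ring of a classifying space was defined by Totaro \cite{totaro}. It is known for many classical groups; see \cite{field}, \cite{mv}, \cite{vezzosi}. Guillot \cite{guillot} computed it for $\gc$, completing the $2$-local result of Yagita \cite{yag05}. In the same paper he computed it for $\Spin_7$, after localization at $2$ and up to two constants $\delta_1,\delta_2\in\{0,1\}$. Molina Rojas \cite{molina} later treated $\Spin_8$. For larger spin groups, recent work concerns the Chow ring modulo torsion; see \cite{karpenko}, \cite{baek}.

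Our purpose is to give a simpler proof of Guillot's theorem on $\Spin_7$. We obtain it in the following form, which collects propositions \ref{prop:gen}, \ref{prop:add}, \ref{prop:rel}, \ref{prop:transfer} and \ref{prop:bp}.

\begin{thm2}
Write $c_i$ and $c'_i$ for the Chern classes of the vector and spin representations of $\Spin_7$. There are classes $\xi_k\in CH^kB\Spin_7$, for $k=3,4,6$, such that additively
$$CH^*B\Spin_7=\Z[c_4,c_6,c'_8]\otimes\Big(\Z\la 1,c_2,\xi_4,\xi_6\ra\oplus\F_2\la\xi_3\ra\oplus\F_2[c_7]\la c_7\ra\Big).$$
One has $c'_2=c_2$, $c'_4=c_4+3\xi_4$ and $c'_6=c_6+\xi_6$. The products are determined by
$$(2,c_2,\xi_3,\xi_4,\xi_6)\cdot(\xi_3,c_7)=0$$
and
\begin{align*}
c_2^2&=4c_4+8\xi_4, & c_2\xi_4&=2\xi_6, & c_2\xi_6&=2c_4\xi_4+16c'_8,\\
\xi_4^2&=4c'_8, & \xi_4\xi_6&=2c_2c'_8, & \xi_6^2&=(4c_4+8\xi_4)c'_8.
\end{align*}
Restriction to $\gc$ is onto, and its kernel is the ideal $(\xi_3,\xi_4,\xi_6,c'_8)$. The class $\xi_3$ is not obtained from Chern classes by sums, products and transfers, even after restriction to the extraspecial subgroup of order $2^7$. The cycle map
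$$CH^*(B\Spin_7)_{(2)}\longrightarrow BP^*(B\Spin_7)\otimes_{BP^*}\Z_{(2)}$$
is an isomorphism.
\end{thm2}

Localizing at $2$ gives Guillot's statement with $\delta_1=\delta_2=0$ (corollary \ref{coro:guillot}). We also reprove his theorem on $\gc$, which is needed along the way (theorem \ref{thm:g2}).

The computation in \cite{guillot} rests on several substantial results:
\begin{itemize}
\item Totaro's theorem that restriction to the normalizer of a maximal torus is injective;
\item the Chow ring of $\SO_4$;
\item the calculation of $BP^*B\Spin_7$ by Kono and Yagita \cite{ky}, with Yagita's identification of its generators;
\item the theorem of Schuster and Yagita on transfers \cite{sy}.
\end{itemize}
We use none of these, and rely instead on two observations. First, for both groups the \emph{projective} quadric of isotropic lines has a polynomial equivariant Chow ring, so its push-forwards form an ideal that annihilates all torsion. This gives the relations involving torsion classes. Second, the first Steenrod operation satisfies
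$$S(\xi_3)=\xi_4 \pmod 2.$$
Since $\xi_4$ is visible on a maximal torus, this formula detects $\xi_3$ and its multiples. It also reduces the assertion on transfers to a calculation in a cyclic group of order $4$. Cobordism appears only in the proof of the last sentence of the theorem, after the Chow ring is known.

\subsection*{Organization of the paper.}

Part I fixes the standard facts that we use (\S\ref{sec:groups}), studies the two quadrics together (\S\ref{sec:quadric}) and treats $\gc$ (\S\ref{sec:g2}). In Part II we find generators for $\Spin_7$ (\S\ref{sec:strat}), prove that they are independent (\S\ref{sec:steenrod}), and deduce the remaining assertions (\S\ref{sec:final}).

\subsection*{Acknowledgement of earlier work.}

Section \ref{sec:strat} is a projective version of Guillot's stratification, which follows \cite{vezzosi} and \cite{mv}. The choice of the three classes $\xi_k$ is his, as is the evaluation of the coefficients of the relations on a torus. The generation of $CH^*B\gc$ by Chern classes is Totaro's argument.

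The closest precedent we know for the formula $S(\xi_3)=\xi_4$ is \cite[Lemma 5.1]{yag16}. There Yagita uses Landweber--Novikov operations to pass from $v_1w_8$ to $2w_8$ in the cobordism of the torus; he quotes the Chow ring itself from \cite{guillot}. Karpenko \cite{karpenko} uses Steenrod operations to bound the image of $CH^*B\Spin_n$ in the Chow ring of the torus, and Baek \cite{baek} constructs classes in this image by pushing forward from cones over highest weight orbits. The finite group in \S\ref{sec:final} is that of \cite{sy}. Lemma \ref{lem:bpg2} combines a calculation from \cite{ky} with an argument of Landweber \cite{landweber}; we include its proof.

We have not had access to the thesis \cite{molina}, and we claim no priority for the integral form of the theorem or for the values of the $\delta_i$.

\subsection*{Notations.}

The ground field is $\C$, and Chow rings are graded by codimension. We write $x|_H$ for restriction to a subgroup $H$, and $K\la x_1,x_2,\ldots\ra$ for the free $K$-module on the $x_i$.

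\bigskip
\begin{center}
{\sc\Large Part I: Two quadrics, and the Chow ring of $G_2$}
\end{center}

\section{The groups.}\label{sec:groups}

\subsection*{Definitions.}

Let $\Oct$ be the algebra of complex octonions, $V$ its imaginary part, and $\epsilon_1,\ldots,\epsilon_7$ the standard basis of $V$. The group $\Spin_7$ acts on $V$ through $\SO_7$. Its spin representation $\Delta$ is realized on $\Oct$ and preserves the norm form $q$. Its centre is $Z=\{\pm1\}$. Put $\gc=\operatorname{Aut}\Oct$. We need three classical facts.

\begin{itemize}
\item[(G1)] $\Spin_7$ is transitive on $\{q=1\}\subset\Delta$, and the stabilizer of $1$ is $\gc$ (\cite{igusa}).
\item[(G2)] $\GL_7$ has an open orbit on alternating $3$-forms, with stabilizer $\gc\times\mu_3$ (\cite{ch}).
\item[(G3)] The long roots define subgroups of maximal rank $\SL_3\subset\gc$ and $\SL_4=\Spin_6\subset\Spin_7$. Let $W$ be the standard representation of $\SL_m$. Then $V=1\oplus W\oplus W^*$ on $\SL_3$, while $V=1\oplus\Lambda^2W$ and $\Delta=W\oplus W^*$ on $\SL_4$ (\cite{adams}).
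\end{itemize}
We take $\Spin_6$ to be the stabilizer of $\epsilon_7\in V$, and we write $c_i=c_i(V)$, $c'_i=c_i(\Delta)$.

\subsection*{General facts on Chow rings.}

Equivariant Chow rings \cite{eg} satisfy localization, the projection and self-intersection formulas, and the projective bundle theorem. One has $CH^*_G(G/H)=CH^*BH$, and this ring does not change when $H$ is replaced by a Levi subgroup. We also use the following facts from \cite{totaro} and \cite[Chapter 2]{book}. The ring $CH^*B\GL_n$ is polynomial on the Chern classes, $CH^1BH$ is the character group of $H$, and
$$CH^*B(H\times\Z/k)=CH^*BH[t]/(kt).$$
For $H\subset\GL_n$, the ring $CH^*(\GL_n/H)$ is the quotient of $CH^*BH$ by the Chern classes of the given representation \cite[Proposition 14.2]{totaro}.

\subsection*{Abelian subgroups.}

Let $T$ be the diagonal torus of $\SL_m$, where $m=3$ for $\gc$ and $m=4$ for $\Spin_7$. Let $a_1,\ldots,a_m\in CH^1BT$ be the weights of $W$; their sum is zero. Denote by $u,v,e$ their elementary symmetric functions of degrees $2,3,4$, so that $e=0$ if $m=3$. From (G3),
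\begin{equation}\label{eq:chern}
\begin{aligned}
c(V)|_T&=1+2u+(u^2-4e)-v^2,\\
c(\Delta)|_T&=1+2u+(u^2+2e)+(2ue-v^2)+e^2.
\end{aligned}
\end{equation}
Indeed, the first line is $\prod_{j=2}^4\big(1-(a_1+a_j)^2\big)$, with $a_4=0$ if $m=3$, and the second is $(1+u+e)^2-v^2$.

Let $A\cong(\Z/2)^3$ be the subgroup of $\gc$ that changes the signs of three standard generators of $\Oct$. It is diagonal in the basis $\epsilon_i$, and $\Oct$ is its regular representation. We have
$$CH^*B(A\times Z)/2=\F_2[t_1,t_2,t_3,z],$$
where the $t_i$ come from $A$ and $z$ comes from $Z$.

\begin{lem}\label{lem:indep}
(a) For $\Spin_7$, the restrictions of $c_4,c_6,c'_8$ to $T$ are algebraically independent, and $1,u,e,ue$ are linearly independent over the ring they generate.

(b) The images of $c_4,c_6,c_7,c'_8$ in $\F_2[t_1,t_2,t_3,z]$ are algebraically independent, and the first three lie in $\F_2[t_1,t_2,t_3]$.
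\end{lem}

\begin{proof}
(a) The polynomial ring $\Z[u,e,v^2]$ is free on $1,u$ over $\Z[u^2-4e,e,v^2]$, which is free on $1,e$ over $\Z[u^2-4e,e^2,v^2]$.

(b) Let $t$ run over the eight linear forms in the $t_i$. Then $c(V)$ restricts to $\prod(1+t)$, so $c_4,c_6,c_7$ restrict to the three Dickson invariants. The class $c'_8$ restricts to $\prod(z+t)$, which is monic in $z$.
\end{proof}

\section{Push-forwards from the quadric.}\label{sec:quadric}

In this section $(G,N)$ is either $(\gc,V)$ or $(\Spin_7,\Delta)$. Put $n=\dim N$ and $R=CH^*BG$. Let $\PP$ be the space of lines in $N$, and let $h=c_1(\cO(1))$. Then
$$CH^*_G\PP=R[h]\big/\big(h^n+c_1(N)h^{n-1}+\cdots+c_n(N)\big).$$
The \emph{coefficients} of an element of this ring are its coordinates in the $R$-basis $1,h,\ldots,h^{n-1}$.

Let $i:X\to\PP$ be the inclusion of the quadric $q=0$. Since $q$ is an invariant section of $\cO(2)$, we have $i_*1=2h$ and $i^*i_*y=2hy$.

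\begin{lem}\label{lem:quadric}
Restriction to a suitable $T$-fixed point embeds $CH^*_GX$ in $CH^*BT$ and sends $h$ to $a_1$. The image is the polynomial ring $\Z[h,u]$ for $\gc$, and $\Z[h,u,v]$ for $\Spin_7$.
\end{lem}

\begin{proof}
The line of weight $-a_1$ is isotropic. This weight is extremal, so the stabilizer of the line is parabolic, and the roots of its Levi subgroup $L$ are those orthogonal to $a_1$. These are the $a_j-a_k$ with $j,k\ge2$. Thus $L=\GL_{m-1}\subset\SL_m$.

The orbit of the line is closed, of dimension $\frac12(\dim G-\dim L)=n-2$, so it is all of $X$. Hence $CH^*_GX=CH^*BL$ is the ring of symmetric polynomials in $a_2,\ldots,a_m$. The stated generators are obtained from $h=-(a_2+\cdots+a_m)$ and $c(W)=(1+h)\prod_{j\ge2}(1+a_j)$.
\end{proof}

Since $X$ is projective, there is a push-forward $p_*:CH^*_GX\to R$, which lowers degrees by $n-2$. Its image is an ideal, which we call $J$.

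\begin{lem}\label{lem:J}
(a) If $r\in R$ and $r|_T=0$, then $rJ=0$.

(b) For every $y\in CH^*_GX$, all the coefficients of $i_*y$ lie in $J$.

(c) We have $p_*(h^{n-2})=2$. If $R^2$ is torsion-free, then $p_*(h^{n-2}u)=c_2$.
\end{lem}

\begin{proof}
(a) Lemma \ref{lem:quadric} gives $p^*r=0$, so $r\,p_*y=p_*(p^*r\cdot y)=0$.

(b) Write $i_*y=\sum r_jh^j$, and let $\pi$ be the map from $\PP$ to a point. Since $\pi_*h^j=0$ for $j<n-1$ and $\pi_*h^{n-1}=1$,
$$p_*(h^{n-1-k}y)=\pi_*(h^{n-1-k}\,i_*y)\equiv r_k \pmod{r_{k+1},\ldots,r_{n-1}}.$$
Now use descending induction on $k$.

(c) A quadric has degree $2$. Also $p^*c_2=2u$, so $2p_*(h^{n-2}u)=2c_2$.
\end{proof}

\section{The Chow ring of $G_2$.}\label{sec:g2}

\begin{thm}[Guillot]\label{thm:g2}
$CH^*B\gc=\Z[c_2,c_4,c_6,c_7]/(c_2^2-4c_4,\ c_2c_7,\ 2c_7)$.
\end{thm}

\begin{proof}
\emph{Generators.} By (G2), $\GL_7/(\gc\times\mu_3)$ is open in an affine space, so its Chow ring is $\Z$. Therefore $CH^*B(\gc\times\mu_3)$ is generated by the Chern classes of the $7$-dimensional representation. Restriction to the direct factor $\gc$ is onto, so $R$ is generated by the $c_i$. As $c_1=0$, we have $R^1=0$, and $R^2=\Z c_2$ is infinite cyclic by \eqref{eq:chern}.

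\emph{Relations.} By lemma \ref{lem:J}, the elements $2$ and $c_2$ lie in $J$, and they annihilate the odd Chern classes. Since $p^*c_4=u^2$,
$$c_2^2=p_*(h^5\cdot 2u^2)=2c_4\,p_*(h^5)=4c_4.$$

We next show that $c_3=c_5=0$. We have $p^*c_6=-v^2=-h^2(h^2+u)^2$. Hence $\Z[h,u]$ is generated over $\Z[c_4,c_6]$ by the monomials $h^ju^k$ with $j\le5$ and $k\le1$. Their push-forwards have degree at most $2$, and $R^1=0$. It follows that $J$ is zero in odd degrees.

Multiplication by a non-isotropic octonion is invertible. Over $\PP-X$, multiplication is therefore an equivariant isomorphism $\cO(-1)\otimes\Oct\to\Oct$. By localization, $c_k(\Oct\otimes\cO(1))-c_k(\Oct)$ lies in the image of $i_*$. For $k=4$ and $k=6$, the coefficient of $h$ in this class is $5c_3$ and $3c_5$ respectively. These lie in $J$, so they vanish. As $2c_3=2c_5=0$, we get $c_3=c_5=0$.

\emph{Independence.} Modulo the stated relations, every polynomial has the form $f_0+f_2c_2+gc_7$ with $f_0,f_2\in\Z[c_4,c_6]$ and $g\in\F_2[c_4,c_6,c_7]$. Suppose that it vanishes in $R$. Restriction to $T$ gives $f_0=f_2=0$, since $c_2,c_4,c_6$ become $2u,u^2,-v^2$. Restriction to $A$ then gives $g=0$, by lemma \ref{lem:indep}(b).
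\end{proof}

\bigskip
\begin{center}
{\sc\Large Part II: The Chow ring of $\Spin_7$}
\end{center}

\section{Stratification of $\PP(\Delta)$.}\label{sec:strat}

From now on $G=\Spin_7$, $R=CH^*BG$, and $D$ is the polynomial ring $\Z[c_4,c_6,c'_8]$. We define
$$\xi_3,\ \xi_4,\ \xi_6\in R \quad\text{as the constant coefficients of}\quad i_*u,\ i_*v,\ i_*(uv).$$

\begin{prop}\label{prop:gen}
The restriction $R\to CH^*B\gc$ is onto, with kernel $(\xi_3,\xi_4,\xi_6,c'_8)$. As a $D$-module, $R$ is generated by $1,c_2,\xi_4,\xi_6,\xi_3$ and the positive powers of $c_7$.
\end{prop}

\begin{proof}
By (G1), $\PP-X=G/(\gc\times Z)$, and $\cO(1)$ corresponds to the sign character of $Z$. The localization sequence is thus an exact sequence of $R[h]$-modules
$$\Z[h,u,v]\xrightarrow{\ i_*\ }CH^*_G\PP\longrightarrow CH^*B\gc[h]/(2h)\longrightarrow0.$$
Reducing modulo $h$ gives the exact sequence
$$\Z[u,v]\longrightarrow R/(c'_8)\longrightarrow CH^*B\gc\longrightarrow 0.$$
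Here the first map takes the constant coefficient of $i_*$, and the second is restriction.

Since $h=a_1$, we have in $CH^*_GX$
\begin{equation}\label{eq:quartic}
hv=h^4+uh^2+e.
\end{equation}
In particular $h$ divides $e$, so by \eqref{eq:chern} the classes $c_4$ and $c_6$ act on $\Z[u,v]$ as $u^2$ and $-v^2$. This module is therefore generated over $\Z[c_4,c_6]$ by $1,u,v,uv$, whose images are $0,\xi_3,\xi_4,\xi_6$. This proves the first assertion. Together with theorem \ref{thm:g2}, it proves the second one modulo $c'_8$, and induction on the degree finishes the proof.
\end{proof}

\begin{lem}\label{lem:torus}
$\xi_3|_T=0$, $\ \xi_4|_T=2e$, and $\ \xi_6|_T=2ue$.
\end{lem}

\begin{proof}
If $i_*y=\sum_{j\le7}r_jh^j$, then applying $i^*$ gives $\sum r_j|_T\,h^j=2hy$. By \eqref{eq:quartic}, for $y=u,v,uv$ the right-hand side is
$$2uh,\qquad 2h^4+2uh^2+2e,\qquad 2uh^4+2u^2h^2+2ue.$$
The $r_j|_T$ are invariant under the Weyl group of $G$, and so are $u$ and $e$ by \eqref{eq:chern}. But $h$ has eight distinct conjugates $\pm a_j$, so it is not a root of any nonzero polynomial of degree at most $7$ with invariant coefficients. We may therefore compare constant terms.
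\end{proof}

\begin{coro}\label{coro:ann}
We have $c'_2=c_2$ and $(2,c_2,\xi_3,\xi_4,\xi_6)\cdot(\xi_3,c_7)=0$.
\end{coro}

\begin{proof}
Proposition \ref{prop:gen} gives $R^2\cong CH^2B\gc\cong\Z$, so $c'_2=c_2$. By lemma \ref{lem:J}(b) and (c), the first ideal is contained in $J$. The second restricts to zero on $T$, so lemma \ref{lem:J}(a) applies.
\end{proof}

\section{Input from a Steenrod operation.}\label{sec:steenrod}

\subsection*{The operation.}

On smooth varieties there is an additive operation $S:CH^k/2\to CH^{k+1}/2$ with the following properties \cite{brosnan}. It commutes with pull-backs, it is a derivation, and it squares classes of degree $1$. For a projective morphism $f$ with virtual normal bundle $\nu_f$,
\begin{equation}\label{eq:rr}
S(f_*x)=f_*\big(Sx+c_1(\nu_f)x\big).
\end{equation}
Equivariant Chow groups are Chow groups of smooth approximations, so they inherit $S$. By the splitting principle, the Chern classes of any vector bundle $E$ satisfy
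\begin{equation}\label{eq:wu}
Sc_k(E)=c_1(E)c_k(E)+(k+1)c_{k+1}(E).
\end{equation}

\begin{lem}\label{lem:key}
$S\xi_3=\xi_4$ in $R/2$.
\end{lem}

\begin{proof}
Applying \eqref{eq:wu} to the representation $W$ of $L$ gives $Su=v$ in $CH^*_GX/2$. As $c_1(\nu_i)=2h$, formula \eqref{eq:rr} gives $S(i_*u)=i_*v$. The derivation $S$ preserves multiples of $h$, and we are in degree less than $8$. So we may take constant coefficients.
\end{proof}

\subsection*{The additive structure.}

\begin{prop}\label{prop:add}
$R=D\la1,c_2,\xi_4,\xi_6\ra\oplus(D/2)\la\xi_3\ra\oplus(D/2)[c_7]\la c_7\ra$.
\end{prop}

\begin{proof}
We know that these elements generate $R$ and that $2\xi_3=2c_7=0$. Suppose that
$$f_0+f_2c_2+f_4\xi_4+f_6\xi_6+f\xi_3+gc_7=0,\qquad f_k,f\in D,\quad g\in D[c_7].$$

On $T$ this reads $f_0+2uf_2+2ef_4+2uef_6=0$. Hence all the $f_k$ vanish, by lemma \ref{lem:indep}(a).

Since $\xi_3^2=0$, the class $\xi_3$ maps to zero in the polynomial ring $CH^*B(A\times Z)/2$. Hence $g$ is divisible by $2$, by lemma \ref{lem:indep}(b).

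We are left with $f\xi_3=0$. Applying $S$ gives $f\xi_4+S(f)\xi_3=0$ in $R/2$, and therefore
\begin{equation}\label{eq:even}
(f\xi_4)|_T\in 2\,(R|_T).
\end{equation}
The image $R|_T$ is a free $D$-module with basis $1,2u,2e,2ue$, and $\xi_4|_T=2e$ belongs to this basis. So $f$ is divisible by $2$.
\end{proof}

\section{Final steps.}\label{sec:final}

\subsection*{Multiplicative relations.}

\begin{prop}\label{prop:rel}
The identities stated in the introduction hold, and they determine all products in $R$.
\end{prop}

\begin{proof}
Apart from those of corollary \ref{coro:ann}, the identities have even degree at most $12$. By proposition \ref{prop:add}, restriction to $T$ is injective in these degrees: its kernel is spanned over $D$ by $\xi_3,c_7,c_7^2,\ldots$. On $T$ we have
$$c_2=2u,\quad \xi_4=2e,\quad \xi_6=2ue,\quad c_4=u^2-4e,\quad c'_8=e^2,$$
as well as $c'_4-c_4=6e$ and $c'_6-c_6=2ue$. The identities follow by substitution. They express the product of any two module generators in terms of the generators.
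\end{proof}

Since $3$ is invertible in $\Z_{(2)}$, we may substitute $\xi_4=\frac13(c'_4-c_4)$ and $\xi_6=c'_6-c_6$. This gives Guillot's presentation, with his numbering.

\begin{coro}\label{coro:guillot}
Additively,
$$R_{(2)}=\Z_{(2)}[c_4,c_6,c'_8]\otimes\Big(\Z_{(2)}\la1,c'_2,c'_4,c'_6\ra\oplus\F_2\la\xi_3\ra\oplus\F_2[c_7]\la c_7\ra\Big).$$
The kernel of restriction to $\gc$ is $(\xi_3,c'_4-c_4,c'_6-c_6,c'_8)$, and the products are determined by
$$\begin{array}{rlrl}
(1)&\xi_3^2=0 &(8)& c'_2(c'_6-c_6)=\frac23c_4(c'_4-c_4)+16c'_8\\[2pt]
(2)&\xi_3c_7=0 &(9)& c'_2c_7=0\\[2pt]
(3)&\xi_3(c'_4-c_4)=0 &(10)& (c'_4-c_4)^2=36c'_8\\[2pt]
(4)&\xi_3(c'_6-c_6)=0 &(11)& (c'_4-c_4)(c'_6-c_6)=6c'_2c'_8\\[2pt]
(5)&\xi_3c'_2=0 &(12)& (c'_4-c_4)c_7=0\\[2pt]
(6)&(c'_2)^2-4c_4=\frac83(c'_4-c_4) &(13)& (c'_6-c_6)^2=c'_8(\frac83c'_4+\frac43c_4)\\[2pt]
(7)&c'_2(c'_4-c_4)=6(c'_6-c_6) &(14)& (c'_6-c_6)c_7=0.
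\end{array}$$
\end{coro}

Relations (9) and (12) say that $\delta_1=\delta_2=0$.

\subsection*{Transfers.}

The connected group $G$ has no proper closed subgroup of finite index. We therefore prove the assertion on transfers in the stronger form of the addendum to \cite{guillot}, which concerns a finite subgroup.

Let $\Gamma\subset G$ be the preimage of the diagonal subgroup of $\SO_7$. It consists of the Clifford products $\pm\epsilon_I$, where $I\subset\{1,\ldots,7\}$ has even cardinality. The commutator of $\epsilon_I$ and $\epsilon_{I'}$ is $(-1)^{|I\cap I'|}$, and this defines a nondegenerate alternating form on $\Gamma/Z\cong\F_2^6$. The group $\Gamma$ contains $A\times Z$ and the centre $C\cong\Z/4$ of $\SL_4$. Both contain $Z$, so both are normal in $\Gamma$. Write $CH^*BC=\Z[\theta]/(4\theta)$, where $\theta$ is the common restriction of the $a_j$.

\begin{lem}\label{lem:centre}
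If $x\in CH^kB\Gamma$ with $0<k<8$, then $x|_C$ is divisible by $2$.
\end{lem}

\begin{proof}
Let $F(z)\in\F_2[t_1,t_2,t_3][z]$ be the restriction of $x$ to $A\times Z$. Conjugation by $\Gamma$ fixes $F$ and the $t_i$. By nondegeneracy, it realizes all eight translations $z\mapsto z+t$. So $F(z)-F(0)$ has eight roots and degree less than $8$, and $F$ does not involve $z$. Thus $x|_Z=0$. Finally, $CH^kBC\to CH^kBZ$ is reduction modulo $2$.
\end{proof}

\begin{prop}\label{prop:transfer}
The class $\xi_3|_\Gamma$ is not obtained by sums, products and transfers from Chern classes of representations of subgroups of $\Gamma$.
\end{prop}

\begin{proof}
By lemma \ref{lem:centre}, restriction to $C$ kills $2CH^4B\Gamma$. We can therefore define a homomorphism
$$\varphi:CH^3B\Gamma\longrightarrow CH^4BC=\Z/4,\qquad \varphi(x)=(Sx)|_C.$$
Lemmas \ref{lem:key} and \ref{lem:torus} give $\varphi(\xi_3|_\Gamma)=2e|_C=2\theta^4\neq0$.

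A class of degree $3$ obtained as in the statement is a combination of classes $\tr_H^\Gamma x$, where $x$ is a third Chern class or has a factor of degree $1$. In both cases $Sx=ab$ with $a\in CH^1BH$ and $b\in CH^3BH$, by \eqref{eq:wu} or the derivation rule. By \eqref{eq:rr}, $S$ commutes with transfers. It is thus enough to show that $(\tr_H^\Gamma ab)|_C=0$.

Write $(ab)|_{H\cap C}=k\,\theta^4|_{H\cap C}$ with $k\in\Z$. The subgroup $C$ is normal and its automorphisms fix $\theta^4$. So the double coset formula \cite[\S2.5]{book} gives
$$(\tr_H^\Gamma ab)|_C=[\Gamma:HC]\,\tr_{H\cap C}^C\big(k\,\theta^4|_{H\cap C}\big)=[\Gamma:H]\,k\,\theta^4.$$
This is zero if $[\Gamma:H]\ge4$. If $[\Gamma:H]=2$, the image of $H$ in $\F_2^6$ is too large to be isotropic, so $Z=[H,H]$. Then $a|_Z=0$, so $k$ is even and we again get zero. If $H=\Gamma$, both $a|_C$ and $b|_C$ are divisible by $2$ by lemma \ref{lem:centre}, so their product is zero.
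\end{proof}

\subsection*{Brown--Peterson cohomology.}

Let $BP^*=\Z_{(2)}[v_1,v_2,\ldots]$, and put
$$\BPbar^*Y=BP^*Y\otimes_{BP^*}\Z_{(2)}=MU^*Y\otimes_{MU^*}\Z_{(2)}.$$
For classifying spaces these tensor products are, as usual, completed for the skeletal topology. Totaro's cycle map $\cl:CH^*(Y)_{(2)}\to\BPbar^{2*}Y$ sends a subvariety to the cobordism class $f_*1$ of a resolution $f$ (\cite{torsion}, \cite{totaro}). It is a ring homomorphism that lifts the ordinary cycle map and respects pull-backs, push-forwards and Chern classes. It is an isomorphism for the classifying space of a product of general linear groups.

We need one topological lemma, and it concerns only $\gc$.

\begin{lem}\label{lem:bpg2}
The restriction $BP^*B(\GL_7\times\gm)\to BP^*B(\gc\times Z)$ is onto.
\end{lem}

\begin{proof}
By Borel \cite{borel}, $H^*(B\gc,\F_2)=\F_2[w_4,w_6,w_7]$, where the $w_i$ are the Stiefel--Whitney classes of the real form of $V$. The class $c_i$ reduces to $w_i^2$. The splitting principle gives $Sq^1w_4=0$ and $Sq^1w_6=w_7$, and for the Milnor operations $Q_1w_4=w_7$ and $Q_2w_7=w_7^2$. The $Sq^1$-homology is $\F_2[w_4,w_6^2]$, which lies in even degrees. The Bockstein spectral sequence therefore gives
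$$H^*(B\gc,\Z_{(2)})=\Z_{(2)}[u,c_6,w]/(2w),$$
where $u$ and $w$ lift $w_4$ and $w_7$, and $c_7=w^2$. Since $c_4$ generates $H^8$ and $c_2^2=4c_4$, we may choose $u$ so that $c_2=2u$ and $c_4=u^2$.

Consider the Atiyah--Hirzebruch spectral sequence for $BP^*B\gc$. The Chern classes are permanent cycles. On surviving classes of the bottom row there is the standard formula $d_{2^{k+1}-1}\equiv v_kQ_k$ modulo $(2,v_1,\ldots,v_{k-1})$; see \cite[\S5]{yag16}. Put $M=BP^*[c_4,c_6]$. We have $d_3u=v_1w$ and $d_3w=0$, so
$$E_4=M\la1,c_2\ra\oplus\big(M/(2,v_1)\big)[w]\la w\ra.$$
Next $d_5w=0$, because its target is torsion-free, and $d_7w=v_2w^2$. Thus
$$E_8=M\la1,c_2\ra\oplus\big(M/(2,v_1,v_2)\big)[c_7]\la c_7\ra.$$
This lies in even degrees, so $E_8=E_\infty$ and the spectral sequence converges strongly. As $E_\infty$ is generated by Chern classes, $BP^*B\GL_7\to BP^*B\gc$ is onto.

The space $B(\gc\times Z)$ is a circle bundle over $B(\gc\times\gm)$, whose Euler class is the $2$-series $[2](h)\in BP^*[[h]]$. By the Gysin sequence, it remains to see that multiplication by $[2](h)$ is injective on $BP^*(B\gc)[[h]]$. This can be checked with $E_\infty$ in place of $BP^*B\gc$. Now $E_\infty$ is a sum of copies of the domains $BP^*$ and $BP^*/(2,v_1,v_2)$. Over these the series $[2](h)$ is nonzero, with leading terms $2h$ and $v_3h^8$ respectively.
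\end{proof}

\begin{prop}\label{prop:bp}
The map $\cl:R_{(2)}\to\BPbar^*BG$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Surjectivity.} The stratification of \S\ref{sec:strat} gives an exact sequence
$$BP^{*-2}B\GL_3\xrightarrow{\ i_*\ }BP^*_G\PP\longrightarrow BP^*B(\gc\times Z),$$
where $BP^*_G$ refers to the Borel construction. The surjection of lemma \ref{lem:bpg2} factors through the middle term, by means of the bundles $V$ and $\cO(1)$. So every element of $BP^*_G\PP$ is the sum of a pull-back from $B(\GL_7\times\gm)$ and a push-forward from $B\GL_3$. Consequently every element of $\BPbar^*_G\PP$ is in the image of $\cl$. The same then holds for every $x\in\BPbar^*BG$, because $x=\pi_*(h^7\pi^*x)$.

\emph{Injectivity.} The Landweber--Novikov operation $s_1$ is a derivation of $MU^*(-)$ of degree $2$, and $s_1(f_*1)=f_*c_1(\nu_f)$ \cite{quillen}. Since $s_1[\C\PP^1]=-2$, it preserves the ideal $(2,MU^{<0})$, and so it acts on $\BPbar^*/2$. Comparison with \eqref{eq:rr} shows that $s_1\circ\cl=\cl\circ S$.

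Suppose now that $\cl(x)=0$. The rings $CH^*BT$ and $CH^*B(A\times Z)/2$ inject into ordinary cohomology, so the first two steps in the proof of proposition \ref{prop:add} give $x=f\xi_3$ with $f\in D$. Applying $s_1$, we see that $\cl(f\xi_4+S(f)\xi_3)$ is divisible by $2$. By surjectivity it equals $\cl(2r)$ for some $r\in R_{(2)}$. Restricting to $T$ gives \eqref{eq:even} localized at $2$. As before, $f$ is divisible by $2$, and $x=0$.
\end{proof}

This completes the proof of the theorem.

\begin{thebibliography}{99}

\bibitem{adams} J.~F. Adams, \emph{Lectures on exceptional Lie groups}, University of Chicago Press, 1996.

\bibitem{baek} S.~Baek, \emph{The Chow characteristic image of $Spin(10)$ via the affine cone over the spinor variety}, arXiv:2607.23729.

\bibitem{borel} A.~Borel, \emph{Sur l'homologie et la cohomologie des groupes de Lie compacts connexes}, Amer. J. Math. 76 (1954).

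\bibitem{brosnan} P.~Brosnan, \emph{Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{ch} A.~M. Cohen and A.~G. Helminck, \emph{Trilinear alternating forms on a vector space of dimension $7$}, Comm. Algebra 16 (1988).

\bibitem{eg} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem{field} R.~Field, \emph{The Chow ring of the classifying space $BSO(2n,\C)$}, J. Algebra 350 (2012).

\bibitem{guillot} P.~Guillot, \emph{The Chow rings of $G_2$ and $Spin(7)$}, J. reine angew. Math. 604 (2007); with the addendum, arXiv:math/0508122.

\bibitem{igusa} J.-I. Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. 92 (1970).

\bibitem{karpenko} N.~A. Karpenko, \emph{On classifying spaces of spin groups}, Results Math. 77 (2022).

\bibitem{ky} A.~Kono and N.~Yagita, \emph{Brown--Peterson and ordinary cohomology theories of classifying spaces for compact Lie groups}, Trans. Amer. Math. Soc. 339 (1993).

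\bibitem{landweber} P.~S. Landweber, \emph{Coherence, flatness and cobordism of classifying spaces}, Proc. Advanced Study Institute on Algebraic Topology, Aarhus, 1970.

\bibitem{molina} L.~A. Molina Rojas, \emph{The Chow ring of the classifying space of $Spin_8$}, PhD thesis, Universit\`a Roma Tre.

\bibitem{mv} L.~A. Molina Rojas and A.~Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, Rend. Sem. Mat. Univ. Padova 116 (2006).

\bibitem{quillen} D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

\bibitem{sy} B.~Schuster and N.~Yagita, \emph{Transfers of Chern classes in BP-cohomology and Chow rings}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{torsion} B.~Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. 10 (1997).

\bibitem{totaro} B.~Totaro, \emph{The Chow ring of a classifying space}, in Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, 1999; arXiv:math/9802097.

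\bibitem{book} B.~Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge University Press, 2014.

\bibitem{vezzosi} G.~Vezzosi, \emph{On the Chow ring of the classifying stack of $PGL_{3,\C}$}, J. reine angew. Math. 523 (2000).

\bibitem{yag05} N.~Yagita, \emph{Applications of Atiyah--Hirzebruch spectral sequences for motivic cobordism}, Proc. London Math. Soc. 90 (2005).

\bibitem{yag16} N.~Yagita, \emph{Note on restriction maps of Chow rings to Weyl group invariants}, arXiv:1605.02682.

\end{thebibliography}

\end{document}
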